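\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\Ga}{\varGamma}
\newcommand{\alg}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Mg}{\mathfrak M}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Finite-by-cocommutative Hopf algebras and group algebras]
{Finite-by-cocommutative Hopf algebras: a short proof by comparison with group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

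\subjclass[2020]{16T05; 16W50, 16S34}

\begin{abstract}
Andruskiewitsch, Natale and Torrecillas attached a Hopf algebra $\alg(\Ga)$ to each group $\Ga$ of characters of a cofinite central Hopf subalgebra, and characterized its main finiteness properties. We give a short proof of their theorem. Restricting functionals to a finite-dimensional subcoalgebra embeds $\alg(\Ga)$, as a direct summand, in a group ring of $\Ga$ with finite-dimensional coefficients. The proof uses no extension theory, and cleftness can be replaced by module-finiteness.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An extension of a cocommutative Hopf algebra by a finite-dimensional one is called \emph{finite-by-cocommutative}. Such extensions arise inside the finite dual $H^\circ$ of a Hopf algebra $H$ that is a finite module over a normal commutative Hopf subalgebra. Brown, Couto and Jahn \cite{bcj} decomposed these finite duals as smash products, under additional hypotheses. For a central Hopf subalgebra, Andruskiewitsch, Natale and Torrecillas \cite{ant} introduced a family of Hopf subalgebras of $H^\circ$ and determined their ring-theoretic properties.

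\medbreak
Our purpose is to give a simpler proof of the main theorem of \cite{ant}. As in that paper, $\ku$ is an algebraically closed field of characteristic $0$. Let $A$ be a central Hopf subalgebra of a Hopf algebra $H$. The set $G=\Alg(A,\ku)$ is a group under convolution, with unit $\ve$. For $\kappa\in G$ put $\Mg_\kappa=\ker\kappa$ and $H_\kappa=H/H\Mg_\kappa$; thus $H_\ve$ is a quotient Hopf algebra of $H$. Let $C(\kappa)$ be the image of $H_\kappa^\circ$ in $H^\circ$. For a subgroup $\Ga\le G$, set
\[
\alg(\Ga)=\sum_{\kappa\in\Ga}C(\kappa)\subseteq H^\circ .
\]

\begin{theorem}\label{thm:main} \cite[Theorem 1.1]{ant}
Suppose that $H$ is Noetherian, that $\dim H_\ve<\infty$, and that $A\hookrightarrow H\twoheadrightarrow H_\ve$ is cleft. For every $\Ga\le G$, the Hopf algebra $\alg(\Ga)$ has the following properties.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{it:affine} It is affine whenever $\Ga$ is finitely generated.
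\item\label{it:cofrob} It is co-Frobenius.
\item\label{it:coss} It is cosemisimple exactly when $H_\ve$ is semisimple.
\item\label{it:gk} For finitely generated $\Ga$, it has finite Gelfand-Kirillov dimension exactly when $\Ga$ is nilpotent-by-finite.
\item\label{it:noeth} It is Noetherian exactly when $\Ga$ is polycyclic-by-finite.
\item\label{it:reg} If it is Noetherian, then it is regular exactly when $H_\ve$ is semisimple.
\end{enumerate}
\end{theorem}

The idea is to choose a finite-dimensional subcoalgebra $D$ of $H$ that generates it as an $A$-module. An element $f\in C(\kappa)$ is determined by $\kappa$ and by $f|_D$. This gives the second of two algebra maps
\begin{equation}\label{eq:sandwich}
\ku\Ga\twoheadleftarrow\alg(\Ga)\hookrightarrow\ku\Ga\ot D^*,
\end{equation}
which send $f$ to $f(1)\kappa$ and to $\kappa\ot f|_D$, respectively. The embedding splits as a map of $\alg(\Ga)$-modules. Hence growth and Noetherianity pass between $\alg(\Ga)$ and $\ku\Ga$ in both directions. The isomorphism that produces the splitting also bounds the global dimension. For \ref{it:cofrob} and \ref{it:coss} we write down the integral.

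\medbreak
The proof in \cite{ant} rests on two facts that we also use: $\alg(\Ga)$ is strongly graded, and $\Ga$ is linear. There the first is obtained from an exact sequence of Hopf algebras, its cleftness, and theorems of Doi--Takeuchi and Ulbrich. The second is obtained from theorems of Formanek--Jategaonkar and Molnar. Here each has a direct proof of a few lines. We also dispense with faithful flatness and coflatness, Schneider's freeness theorem, the Andruskiewitsch--Cuadra theorem on co-Frobenius extensions, the N\u{a}st\u{a}sescu--Van Oystaeyen theorem on graded Noetherian rings, the Lorenz--Lorenz estimate, and Gromov's theorem. Beyond textbook material, we quote only the Larson--Radford theorem and classical facts on group algebras of linear groups. These are used in \cite{ant} as well, and they amount to the degenerate cases $A=\ku$ and $A=H$ of Theorem \ref{thm:main}; see Example \ref{exa:extreme}.

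\medbreak
Several ingredients have precedents. The $H_\kappa$ form a Hopf group-coalgebra in the sense of Turaev. In that language the Hopf algebra $\bigoplus_\kappa H_\kappa^*$, and a statement equivalent to \ref{it:coss}, appear in the work of Virelizier \cite{virelizier}. It is known that the antipode forces a grading by non-zero subcoalgebras to be strong; see \cite[Proposition 2.7]{cg} for a version for quasi-Hopf algebras. Lemma \ref{lem:tensor} is the usual tensor identity. Its use in bounding global dimensions is familiar for crossed products and strongly graded rings, cf. \cite{ar,ck,ll}. Lemma \ref{lem:linear} is in the spirit of \cite{molnar}. We have not found the split embedding in \eqref{eq:sandwich} in the literature. Its model is the elementary fact that a residually finite group $L$ with a finite normal subgroup $N$ embeds in the product of $L/N$ with a finite group.

\medbreak
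Section \ref{sec:prelim} states the classical results that we quote. In Section \ref{sec:central} we construct the maps \eqref{eq:sandwich}. Theorem \ref{thm:main} is deduced in Section \ref{sec:properties}. Section \ref{sec:examples} contains examples and is not needed for the proof.

\subsection*{Notations}
We write $\Delta$, $\ve$, $\Ss$ for the structure maps of a Hopf algebra, and $\Delta(x)=x_{(1)}\ot x_{(2)}$. As in \cite{ant}, antipodes are bijective. A Hopf algebra is then isomorphic to its opposite as an algebra, so Noetherianity and global dimension may be tested on either side. \emph{Affine} means finitely generated as an algebra, and \emph{regular} means of finite global dimension. Modules are left modules unless otherwise stated.

\section{Preliminaries}\label{sec:prelim}

Our reference for Hopf algebras is \cite{montgomery}. Recall that every finite subset of a coalgebra lies in a finite-dimensional subcoalgebra \cite[5.1.1]{montgomery}.

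\subsection{Integrals and semisimplicity}
A right integral \emph{in} a Hopf algebra $K$ is an element $t$ with $tx=\ve(x)t$ for all $x\in K$. A right integral \emph{on} $K$ is a functional $\lambda$ with $\lambda(x_{(1)})x_{(2)}=\lambda(x)1$ for all $x\in K$. If a non-zero such $\lambda$ exists, then $K$ is called \emph{co-Frobenius}.

\begin{theorem}\label{thm:hopf} Let $K$ be a Hopf algebra.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:dualmaschke} \cite[2.4.6]{montgomery} If there is a right integral $\lambda$ on $K$ with $\lambda(1)\ne0$, then $K$ is cosemisimple.
\item\label{it:ls} \cite[2.1.3, 2.2.1]{montgomery} If $\dim K<\infty$, then $K$ is a Frobenius algebra and contains a right integral $t\neq0$. It is semisimple if and only if $\ve(t)\ne0$.
\item\label{it:lr} \cite{lr} If $\dim K<\infty$, then $K$ is semisimple if and only if $K^*$ is. \qed
\end{enumerate}
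\end{theorem}

Projective modules over a Frobenius algebra are injective, so any projective resolution of finite positive length can be shortened. Thus a regular Frobenius algebra is semisimple.

\subsection{Group algebras of linear groups}
A group is \emph{linear} if it embeds in some $GL(n,\ku)$. We recall how the following statement is read off from the literature.

\begin{theorem}\label{thm:groups} Let $\Ga$ be a linear group.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:growth} If $\Ga$ is finitely generated, then $\GK\ku\Ga<\infty$ if and only if $\Ga$ is nilpotent-by-finite.
\item\label{it:hall} $\ku\Ga$ is Noetherian if and only if $\Ga$ is polycyclic-by-finite. In this case $\ku\Ga$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Theorem 1]{tits}, either $\Ga$ is solvable-by-finite or it contains a non-abelian free group.

\ref{it:growth} Finiteness of $\GK\ku\Ga$ means that $\Ga$ has polynomial growth, which excludes the second possibility. A finitely generated solvable-by-finite group has polynomial growth if and only if it is nilpotent-by-finite \cite{milnor,wolf}.

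\ref{it:hall} A subgroup $\varUpsilon\le\Ga$ is recovered from the left ideal $J=\ker(\ku\Ga\to\ku[\Ga/\varUpsilon])$ as $\{\gamma:\gamma-1\in J\}$. So if $\ku\Ga$ is Noetherian, then all subgroups of $\Ga$ are finitely generated. This again excludes the second possibility, and a solvable group with this property is polycyclic. Conversely, the group algebra of a polycyclic-by-finite group is Noetherian \cite{hall} and, in characteristic $0$, regular \cite[7.5.6]{mr}.
\end{proof}

\section{Hopf algebras finite over a central Hopf subalgebra}\label{sec:central}

In this section we assume only that \emph{$H$ is finitely generated as a module over the central Hopf subalgebra $A$}. Each $H_\kappa$ is then finite-dimensional. So $C(\kappa)\simeq H_\kappa^*$ is a finite-dimensional subcoalgebra of $H^\circ$, namely
\begin{equation}\label{eq:weight}
C(\kappa)=\{f\in H^*: f(ah)=\kappa(a)f(h)\text{ for all }a\in A,\ h\in H\}.
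\end{equation}
We fix $\Ga\le G$ and abbreviate
\[
R=\alg(\Ga),\qquad B=C(\ve)=H_\ve^* .
\]

\subsection{The grading}

\begin{lemma}\label{lem:grading} Let $\kappa,\gamma\in G$.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:graded} The sum of the spaces $C(\kappa)$ is direct, $C(\kappa)C(\gamma)\subseteq C(\kappa\gamma)$, and $\Ss^{\pm1}C(\kappa)\subseteq C(\kappa^{-1})$. In particular, $R$ is a Hopf subalgebra of $H^\circ$.
\item\label{it:nonzero} There is $f\in C(\kappa)$ with $f(1)=1$.
\item\label{it:strong} There are finitely many $x_i\in C(\kappa)$, $y_i\in C(\kappa^{-1})$ with $\sum_i x_iy_i=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:graded} By \eqref{eq:weight}, the $C(\kappa)$ are simultaneous eigenspaces for the action of $A$ on $H^*$, belonging to distinct characters. Hence their sum is direct. For $f\in C(\kappa)$, $g\in C(\gamma)$, $a\in A$ and $h\in H$ we have
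\begin{align*}
(fg)(ah)&=f(a_{(1)}h_{(1)})\,g(a_{(2)}h_{(2)})=(\kappa\gamma)(a)\,(fg)(h),\\
f(\Ss^{\pm1}(ah))&=f(\Ss(a)\,\Ss^{\pm1}(h))=\kappa^{-1}(a)\,f(\Ss^{\pm1}(h)).
\end{align*}
The second line uses that $A$ is central, and that $\Ss^2=\id$ on the commutative Hopf algebra $A$.

\ref{it:nonzero} Otherwise $H=H\Mg_\kappa$. By Nakayama's lemma, some $a\in1+\Mg_\kappa$ then annihilates the finitely generated $A$-module $H$. This is impossible, as $a\cdot1\neq0$.

\ref{it:strong} For $f$ as in \ref{it:nonzero}, the antipode axiom reads $f_{(1)}\Ss(f_{(2)})=1$. Since $\Delta(f)\in C(\kappa)\ot C(\kappa)$, the claim follows from \ref{it:graded}.
\end{proof}

\subsection{Comparison with the group algebra}
If $V$ is a $\ku\Ga$-module and $M$ is an $R$-module, then the grading makes $V\ot M$ an $R$-module by
\begin{equation}\label{eq:diagonal}
r\cdot(v\ot m)=\kappa v\ot rm,\qquad r\in C(\kappa).
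\end{equation}

\begin{lemma}\label{lem:tensor}
For every $R$-module $M$ there is an isomorphism of $R$-modules
\[
\Phi_M\colon R\ot_BM\to\ku\Ga\ot M,\qquad r\ot m\mapsto\kappa\ot rm\quad(r\in C(\kappa)).
\]
\end{lemma}

\begin{proof}
The map is well defined and $R$-linear by Lemma \ref{lem:grading}\,\ref{it:graded}. For each $\kappa\in\Ga$ choose $x_i,y_i$ as in Lemma \ref{lem:grading}\,\ref{it:strong}, and put $\Psi(\kappa\ot m)=\sum_ix_i\ot y_im$. Clearly $\Phi_M\Psi=\id$. If $r\in C(\kappa)$, then $y_ir\in B$, so
\[
\Psi\Phi_M(r\ot m)=\sum_ix_i\ot y_irm=\sum_ix_iy_ir\ot m=r\ot m. \qedhere
\]
\end{proof}

We come to the main point of the proof.

\begin{theorem}\label{thm:sandwich}
There are a finite-dimensional algebra $E$ and algebra maps
\[
\varpi\colon R\to\ku\Ga,\qquad\theta\colon R\to T:=\ku\Ga\ot E
\]
such that $\varpi$ is surjective and $\theta$ has a left inverse $p\colon T\to R$ satisfying $p(\theta(r)z)=r\,p(z)$ for all $r\in R$, $z\in T$.
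\end{theorem}

\begin{proof}
Let $D$ be a finite-dimensional subcoalgebra of $H$ containing a set of generators of the $A$-module $H$, and let $E=D^*$. Evaluation at $1$ and restriction to $D$ are algebra maps $R\to\ku$ and $R\to E$. As $R$ is graded, the formulas
\[
\varpi(r)=r(1)\,\kappa,\qquad\theta(r)=\kappa\ot r|_D,\qquad r\in C(\kappa),
\]
define algebra maps. The first is surjective by Lemma \ref{lem:grading}\,\ref{it:nonzero}.

Regard $E$ as an $R$-module through restriction. Then the action \eqref{eq:diagonal} of $r$ on $T$ is left multiplication by $\theta(r)$. Since $H=AD$, restriction $B\to E$ is injective by \eqref{eq:weight}. Now $B$ is an injective $B$-module by Theorem \ref{thm:hopf}\,\ref{it:ls}, so there is a $B$-linear map $q\colon E\to B$ with $q(1)=1$. Let $p$ be the composite of $R$-linear maps
\[
T\xrightarrow{\ \Phi_E^{-1}\ }R\ot_BE\xrightarrow{\ \id\ot q\ }R\ot_BB=R.
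\]
Since $\theta(r)=\Phi_E(r\ot1)$, we have $p\theta=\id$.
\end{proof}

\section{Properties of the Hopf algebras $\alg(\Ga)$}\label{sec:properties}

\subsection{The assumptions}\label{subsec:assumptions}
Let $\pi\colon H\to H_\ve$ be the projection. One of the equivalent definitions of cleftness in \cite[\S2.3]{ant}, taken from \cite[3.1.14]{a-can}, asks for an $A$-module map $\xi\colon H\to A$ and an $H_\ve$-comodule map $\chi\colon H_\ve\to H$ with $\xi\chi=\ve(\cdot)1$ and
\[
h=\xi(h_{(1)})\,\chi(\pi(h_{(2)})),\qquad h\in H.
\]
In particular $H=A\,\chi(H_\ve)$, which is a finitely generated $A$-module when $\dim H_\ve<\infty$. This is our only use of cleftness. We therefore keep the setting and notation of Section \ref{sec:central}, and assume in addition that $H$ is Noetherian. That assumption enters only through the next lemma.

\begin{lemma}\label{lem:linear}
The group $G$ is linear. Hence Theorem \ref{thm:groups} applies to $\Ga$.
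\end{lemma}

\begin{proof}
Choose $a_1,\dots,a_n\in\Mg_\ve$ generating the left ideal $H\Mg_\ve$, and a finite-dimensional subcoalgebra $W\subseteq A$ containing them and $1$. Restriction is a homomorphism from $G$ to the group of units of the finite-dimensional algebra $W^*$, which is linear. If $\kappa$ is in the kernel, then $\kappa(a_j)=\ve(a_j)=0$ for all $j$. So $H\Mg_\ve\subseteq H\Mg_\kappa$, that is, $C(\kappa)\subseteq C(\ve)$. By Lemma \ref{lem:grading}\,\ref{it:graded} and \ref{it:nonzero}, $\kappa=\ve$.
\end{proof}

\subsection{Finite generation}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\ref{it:affine}]
Let $r\in C(\kappa\gamma)$ and take $x_i,y_i$ as in Lemma \ref{lem:grading}\,\ref{it:strong}. Then $r=\sum_ix_i(y_ir)\in C(\kappa)C(\gamma)$. Consequently, if $X$ is a finite generating set of $\Ga$ with $\ve\in X=X^{-1}$, then the finite-dimensional space $\sum_{\kappa\in X}C(\kappa)$ generates $R$.
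\end{proof}

\subsection{Co-Frobenius property and cosemisimplicity}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\ref{it:cofrob} and \ref{it:coss}]
Let $t\neq0$ be a right integral in $H_\ve$. Define a non-zero functional $\lambda$ on $R$ by
\[
\lambda(f)=f(t)\quad\text{for }f\in B,\qquad\lambda(C(\kappa))=0\quad\text{for }\kappa\ne\ve.
\]
We claim that $\lambda(f_{(1)})f_{(2)}=\lambda(f)1$. For $f\in B$ this says that $f(th)=f(t)\ve(h)$ for all $h\in H_\ve$, which is true. For $f\in C(\kappa)$ with $\kappa\ne\ve$, both sides vanish because $C(\kappa)$ is a subcoalgebra. Thus $R$ is co-Frobenius.

If $H_\ve$ is semisimple, then $\lambda(1)=\ve(t)\ne0$ and $R$ is cosemisimple, by Theorem \ref{thm:hopf}\,\ref{it:ls} and \ref{it:dualmaschke}. Conversely, if $R$ is cosemisimple, then so is its subcoalgebra $H_\ve^*$. This means that $H_\ve$ is semisimple.
\end{proof}

\subsection{Gelfand-Kirillov dimension}
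By Theorem \ref{thm:groups}\,\ref{it:growth}, part \ref{it:gk} of Theorem \ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:gk}
$\GK R=\GK\ku\Ga$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:sandwich} gives $\GK\ku\Ga\le\GK R\le\GK T$. Every finite-dimensional subspace of $T$ lies in $V\ot E$ for a finite-dimensional $V\subseteq\ku\Ga$, and $(V\ot E)^n=V^n\ot E$. Hence $\GK T\le\GK\ku\Ga$.
\end{proof}

\subsection{Noetherianity}
Similarly, Theorem \ref{thm:groups}\,\ref{it:hall} reduces part \ref{it:noeth} to the following.

\begin{theorem}\label{thm:noeth}
$R$ is Noetherian if and only if $\ku\Ga$ is.
\end{theorem}

\begin{proof}
If $R$ is Noetherian, then so is its quotient $\ku\Ga$. If $\ku\Ga$ is Noetherian, then $T$ is right Noetherian, being a finitely generated right module over this subalgebra. For every right ideal $I$ of $R$ we have
\[
p(\theta(I)T)=I\,p(T)=IR=I.
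\]
So $I\mapsto\theta(I)T$ takes strictly ascending chains of right ideals of $R$ to strictly ascending chains of right ideals of $T$. Therefore $R$ is Noetherian.
\end{proof}

\subsection{Regularity}

\begin{theorem}\label{thm:regular}
If $B$ is semisimple, then $\gldim R\le\gldim\ku\Ga$. If $R$ is regular, then $B$ is semisimple.
\end{theorem}

\begin{proof}
Suppose that $B$ is semisimple and let $M$ be an $R$-module. Then $M$ is projective over $B$, so $\ku\Ga\ot M\simeq R\ot_BM$ is projective over $R$ (Lemma \ref{lem:tensor}). Taking sums and summands, $P\ot M$ is projective for every projective $\ku\Ga$-module $P$. Hence $-\ot M$ turns a projective resolution of the trivial $\ku\Ga$-module $\ku$ into one of $\ku\ot M=M$. This proves the inequality.

For the second claim, note that $R$ is a projective $B$-module. Indeed, with $x_i,y_i$ as in Lemma \ref{lem:grading}\,\ref{it:strong}, every $r\in C(\kappa^{-1})$ equals $\sum_i(rx_i)y_i$. So the $y_i$ and the $B$-linear maps $r\mapsto rx_i\in B$ form a dual basis of $C(\kappa^{-1})$. It follows that every $R$-module has projective dimension at most $\gldim R$ over $B$. By the grading, every $B$-module $N$ is a direct summand of the restriction of $R\ot_BN$. Thus $\gldim B\le\gldim R$. If this is finite, then the Frobenius algebra $B$ is semisimple.
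\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\ref{it:reg}]
If $R$ is Noetherian, then $\ku\Ga$ is Noetherian, and hence regular by Theorem \ref{thm:groups}\,\ref{it:hall}. By Theorem \ref{thm:regular}, $R$ is regular if and only if $B=H_\ve^*$ is semisimple. By Theorem \ref{thm:hopf}\,\ref{it:lr}, this holds if and only if $H_\ve$ is semisimple.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\section{Examples}\label{sec:examples}

\begin{example}\label{exa:extreme}
If $H=A=\mathcal O(GL(n,\ku))$, then $C(\kappa)=\ku\kappa$ and $\alg(\Ga)=\ku\Ga$. Parts \ref{it:gk}--\ref{it:reg} of Theorem \ref{thm:main} then become Theorem \ref{thm:groups}. If $A=\ku$ and $\dim H<\infty$, then $\alg(\Ga)=H^*$, and part \ref{it:reg} becomes Theorem \ref{thm:hopf}\,\ref{it:lr}. So any proof of Theorem \ref{thm:main} must quote or reprove these two results.
\end{example}

\begin{example}
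Let $H=\ku[z^{\pm1}]$ and $A=\ku[z^{\pm n}]$ with $n\geq1$, so that $G\simeq\ku^\times$. Then $\alg(\Ga)$ is the group algebra of $\{\mu\in\ku^\times:\mu^n\in\Ga\}$. Taking for $D$ the span of $1,z,\dots,z^{n-1}$, we get $E=\ku^n$. Writing group elements in brackets,
\[
\theta([\mu])=[\mu^n]\ot(1,\mu,\dots,\mu^{n-1}).
\]
Here the injectivity of $\theta$ is the non-vanishing of a Vandermonde determinant.
\end{example}

\begin{example}
By \S\ref{subsec:assumptions}, all six conclusions of Theorem \ref{thm:main} hold for every Noetherian Hopf algebra that is a finite module over a central Hopf subalgebra. This includes extensions that are not cleft. For instance, $\mathcal O(SL(2,\ku))$ is finite but not free over its Hopf subalgebra of even functions; this example of Radford is recalled in \cite[\S2.1]{bcj}.
\end{example}

\end{document}
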